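\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=0.9in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\Id}{\mathbf I}
\newcommand{\pX}{\mathsf X}
\newcommand{\pY}{\mathsf Y}
\newcommand{\pZ}{\mathsf Z}
\newcommand{\proof}{\par\medskip\noindent\textit{Proof: }\ignorespaces}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{Fault Tolerance of Quantum Memories under Unscheduled\\ Noncommuting Measurements via Reduced Filters}
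\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fault-tolerant quantum memories built from noncommuting checks normally rely on a schedule that prescribes when each check is measured. We prove a threshold theorem without such a schedule. All checks are monitored at once, either by inefficient homodyne detection or by noisy projective measurements at independent Poisson times, and the syndrome is extracted from the records by one scalar filter per stabilizer. Under sparsity and reachability conditions, there is a size-independent threshold for unknown time-varying few-body Hamiltonian and dissipative perturbations. Below it, the logical infidelity at time $T$ is at most $Cn^2(1+T)^2e^{-cd}$, where $n$ is the number of qubits and $d$ is the code distance. The theorem covers logical qubits that the measurements do not conserve. In particular, the randomly measured Kitaev honeycomb model with one sufficiently dominant bond type is fault tolerant under a polynomial-time decoder, which answers a question of Sriram, Rakovszky, Khemani and Ippoliti. Moreover, every quantum LDPC stabilizer code can be operated with constant overhead by permanently monitoring one- and two-qubit observables.
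\end{abstract}

\section{Introduction}

A quantum memory can outlive its constituents only if errors are diagnosed faster than they accumulate. Threshold theorems guarantee this for topological and low-density parity-check (LDPC) codes whose checks are measured in successive rounds~\cite{dennis,kovalev,gottesman}. Many physical measurements, however, act weakly and continuously, or take place at uncontrolled times. Their back-action is described by stochastic master equations~\cite{holevo,barchielli}, and their use for error correction has a long history~\cite{paz,ahn,oreshkov}. Noncommuting checks are attractive in this context, because two-qubit measurements then suffice for topological protection~\cite{suchara,hastings}.

Two obstacles appear when noncommuting checks are monitored without a schedule. First, each check randomizes the outcomes of its neighbors, so the syndrome is visible only in correlations between records. Atalaya and coauthors used such correlations to operate the four- and nine-qubit Bacon--Shor codes~\cite{atalaya17,atalaya20}. A threshold requires in addition that the joint failure of arbitrarily many correlators be controlled, although the conditional state may be entangled over long distances. Second, the measurements need not conserve the logical qubits. This is the case for the bond operators of Kitaev's honeycomb model~\cite{kitaev}, which Hastings and Haah turned into a fault-tolerant code by means of a periodic schedule~\cite{hastings}. Sriram, Rakovszky, Khemani and Ippoliti~\cite{sriram}, and Lavasani, Luo and Vijay~\cite{lavasani}, found that noiseless measurements of randomly chosen bonds also protect two qubits when one bond type dominates. The former authors asked whether this stochastic memory admits a fault-tolerant decoding scheme~\cite[Sec.~V]{sriram}.

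Several results address neighboring questions. The randomized Floquet codes of~\cite{davydova} keep a structure of rounds. For the commuting checks of the toric code, measurements at Poisson times were studied numerically in~\cite{doriguello}. The autonomous memory of~\cite{dunnweber} runs in continuous time, using engineered jumps with built-in local clocks. For coherent noise, thresholds of LDPC codes were recently proved with perfect syndrome measurements~\cite{tamiya,han} and with noisy single-shot extraction circuits~\cite{zhao}. To our knowledge, no threshold has been proved for simultaneously monitored noncommuting checks, even under stochastic Pauli noise.

This paper makes three contributions.
\begin{enumerate}
\item \textbf{Syndrome extraction from simultaneous records:}
We show that a conserved Pauli operator can be identified from the records exactly when it satisfies the ordering condition introduced in~\cite{suchara} for scheduled measurements. For such operators we construct bounded statistics whose joint moments factorize exactly, for every state and for unknown time-varying rates (Proposition~\ref{prop:blind} and Theorem~\ref{thm:product}).

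\item \textbf{A threshold theorem without a schedule:}
We prove exponential suppression of logical errors in the code distance (Theorem~\ref{thm:main}). The detection efficiency may be any positive constant. The perturbations may be coherent, long-ranged, and coupled to an environment with memory. Checks that disturb the logical qubits are allowed if their rates are small.

\item \textbf{Memories with two-qubit measurements:}
We answer the question of~\cite{sriram} affirmatively when one bond type is sufficiently dominant, with a decoder consisting of two matching problems (Corollary~\ref{cor:honeycomb}). We also realize every LDPC stabilizer code by a fixed set of one- and two-qubit measurements, with no separation of rates (Corollary~\ref{cor:ldpc}).
\end{enumerate}

Section~\ref{sec:model} specifies the dynamics and the storage problem. Section~\ref{sec:syndrome} determines what the records reveal about the syndrome. Section~\ref{sec:correction} defines the reduced filter and proves the threshold theorem. Section~\ref{sec:examples} treats the two applications, and Section~\ref{sec:conclusion} lists some remaining questions.

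\textbf{Notation.}
We write $\ii=\sqrt{-1}$ and $[n]=\{1,\dots,n\}$. The symbols $O^*$, $\|O\|$ and $\Id$ stand for the adjoint, the operator norm and the identity. A Pauli operator is a tensor product of the matrices $\Id,\pX,\pY,\pZ$, multiplied by $\pm1$. Its support $\supp P$ consists of the qubits on which it acts nontrivially. We set $\mathcal D_J(\rho)=J\rho J^*-\frac12(J^*J\rho+\rho J^*J)$. For a set $A$ of vertices of a graph, $\overline A$ consists of $A$ and all its neighbors, and the components of $A$ are those of the induced subgraph.

\section{Stochastic model of the monitored memory}
\label{sec:model}

Let $\mathcal H$ be the Hilbert space of $n$ qubits. We adjoin an environment $\mathcal H_E$ of arbitrary finite dimension, and a reference system $\mathcal H_R$ on which nothing acts. Pauli operators $G_1,\dots,G_m\ne\pm\Id$, called \emph{checks}, are monitored simultaneously. They need not commute. The conditional state obeys
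\begin{equation}\label{eq:SME}
d\rho(t)=\mathcal P(t,\rho(t))\,dt+\textstyle\sum_{k=1}^m d\mathcal M_k(t).
\end{equation}
Channel $k$ has a rate $\gamma_k(t)\in[0,1]$, an efficiency $\eta_k(t)\in(0,1]$ and a record $Y_k(t)$. We put $\theta_k=\eta_k\gamma_k$. Each channel is either diffusive or projective, and the terms of~\eqref{eq:SME} are as follows.
\begin{itemize}
\item For a \emph{diffusive} channel, with independent Wiener processes $W_k$,
\begin{align*}
d\mathcal M_k&=\gamma_k\mathcal D_{G_k}(\rho)\,dt+\sqrt{\theta_k}\big(G_k\rho+\rho G_k-2\Tr(G_k\rho)\rho\big)dW_k,\\
dY_k&=2\sqrt{\theta_k}\,\Tr(G_k\rho)\,dt+dW_k .
\end{align*}
\item A \emph{projective} channel measures $G_k$ at the points of an independent Poisson process of intensity $2\gamma_k(t)$. The reported sign $o'$ equals the true outcome with probability $(1+\eta_k)/2$. The record $Y_k$ jumps by $o'$, and $\rho$ jumps to the normalization of $\sum_{o=\pm1}(1+\eta_koo')\Pi_{k,o}\rho\Pi_{k,o}$, where $\Pi_{k,o}=(\Id+oG_k)/2$.
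\item The perturbation is
\[
\mathcal P(t,\rho)=\textstyle\sum_{B\subseteq[n]}\big(-\ii[H_B(t),\rho]+\sum_l\mathcal D_{J_{B,l}(t)}(\rho)\big),
\]
where $H_B=H_B^*$ and the finitely many $J_{B,l}$ act on the qubits in $B$ and on $\mathcal H_E$. The strength of the term $B$ is $\varepsilon_B(t)=\|H_B(t)\|+\|\sum_lJ_{B,l}(t)^*J_{B,l}(t)\|$.
\end{itemize}
All coefficients are deterministic, bounded and measurable in time. They may be constant; time dependence only represents unknown drift.

The stored qubits are specified by pairs of Pauli operators with the commutation relations of independent qubits, called \emph{logical operators}. They induce a factorization $\mathcal H=\mathcal H_L\otimes\mathcal H_G$. We also fix a finite family of Pauli operators $S_s$, called \emph{stabilizers}. Each check is declared \emph{strong} or \emph{weak}, and each stabilizer \emph{fast} or \emph{slow}, subject to the following quantum non-demolition (QND) condition.
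\begin{description}
\item[\textbf{A1:}] The stabilizers commute with each other and with the logical operators, and they have a common $+1$ eigenvector. Strong checks commute with all stabilizers and all logical operators. Weak checks commute with all slow stabilizers.
\end{description}
In a subsystem code, all checks can be taken strong and all stabilizers fast. Weak checks are needed for the honeycomb model: they are indispensable for reading the slow stabilizers, but they also create errors. The \emph{distance} $d$ is the smallest support size of a Pauli operator that commutes with all stabilizers and anticommutes with some logical operator.

\begin{definition}
A chain is a sequence $(k_1,\dots,k_\ell)$ in $[m]$ such that $G_{k_i}$ commutes with $G_{k_{i+1}}\cdots G_{k_\ell}$ for every $i<\ell$. A Pauli operator is reachable if it equals $\pm G_{k_1}\cdots G_{k_\ell}$ for some chain, possibly empty.
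\end{definition}
This is the condition of Suchara, Bravyi and Terhal~\cite{suchara} under which a product of checks can be measured by a prescribed sequence of projective measurements. Fix an integer $b\ge2$.
\begin{description}
\item[\textbf{A2:}] Each stabilizer has a representation $S_s=e_sG_{k_1}\cdots G_{k_\ell}$, with $e_s=\pm1$, by a chain of length $1\le\ell\le b$. The chain of a fast stabilizer contains only strong checks.
\end{description}
We fix these chains and denote by $\Lambda_s$ the union of the supports of the checks in the chain of $S_s$. The remaining conditions express sparsity and bound the parameters.
\begin{description}
\item[\textbf{A3:}] Each of the sets $\supp G_k$ and $\Lambda_s$ has at most $b$ elements. Each qubit lies in $\supp G_k$ for at most $b$ indices $k$, and in $\Lambda_s$ for at most $b$ indices $s$.
\item[\textbf{A4:}] At all times, $\eta_k\ge\underline\eta>0$ for every check, $\gamma_k\ge\underline\gamma>0$ for strong checks, and $0<\underline\delta\le\gamma_k\le\delta$ for weak checks. Moreover, $\varepsilon_B=0$ for $|B|>b$, and $\sum_{B\ni v}\varepsilon_B\le\varepsilon$ for every qubit $v$.
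\end{description}
No spatial geometry is assumed. The term $B=\varnothing$, which describes the internal dynamics of the environment, need not be small.

\textbf{Problem setting:}
Let $\phi\in\mathcal H_R\otimes\mathcal H_L$ be a unit vector. Let $\mathcal H_0$ be the subspace of $\phi\otimes\mathcal H_G\otimes\mathcal H_E$ on which all stabilizers equal $+1$, and let $\rho(0)$ be supported in $\mathcal H_0$. The system evolves under~\eqref{eq:SME} until time $T$, with no gates, resets or feedback. As is customary for memory thresholds, the stored state is then assessed by one ideal measurement of the stabilizers, followed by a Pauli correction computed from this outcome and from the records. If $\rho_{\rm out}$ is the averaged final state on $\mathcal H_R\otimes\mathcal H_L$, the logical infidelity is
\[
\mathrm{err}(T):=\textstyle\sup_{\phi,\rho(0)}\big(1-\langle\phi,\rho_{\rm out}\phi\rangle\big).
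\]
We seek values $\delta,\varepsilon>0$, independent of $n$ and $T$, for which $\mathrm{err}(T)$ is exponentially small in $d$.

\section{Stochastic evolution in the syndrome decomposition}
\label{sec:syndrome}

We begin with the information carried by the records. Their characteristic functional obeys a closed linear equation; see~\cite{barchielli,tilloy} and Appendix~\ref{app:linear}. Given the state $\rho(t_0)$, for deterministic real step functions $\xi_k$,
\begin{equation}\label{eq:characteristic}
\mathbb E\exp\Big(\ii\sum_k\int_{t_0}^{t_1}\xi_k\,dY_k\Big)=\Tr\big(\rho(t_0)O(t_0)\big),\qquad
-\dot O=\mathcal P^\dagger(t,O)+\sum_k\mathcal A_k^{\xi_k}(O),\quad O(t_1)=\Id .
\end{equation}
Here $\mathcal P^\dagger$ is the dual of $\mathcal P$. If a Pauli operator $P$ anticommutes with $G_k$, then $\mathcal A_k^\xi(P)$ is a scalar multiple of $P$, and $\mathcal A_k^0(P)=-2\gamma_kP$. If $P$ commutes with $G_k$, then
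\begin{equation}\label{eq:tilt}
\mathcal A_k^\xi(P)=-\alpha_k(\xi)P+\ii\beta_k(\xi)G_kP,\qquad
(\alpha_k,\beta_k)=
\begin{cases}
(\xi^2/2,\ 2\sqrt{\theta_k}\,\xi)&\text{(diffusive)},\\
(2\gamma_k(1-\cos\xi),\ 2\theta_k\sin\xi)&\text{(projective)}.
\end{cases}
\end{equation}
In both cases $\alpha_k$ is even, $\beta_k$ is odd, $0\le\alpha_k(1)\le1$ and $\theta_k\le\beta_k(1)\le2$.

A first consequence is that reachability is necessary for reading a stabilizer.
\begin{proposition}\label{prop:blind}
Suppose that $\mathcal P=0$ and that the Pauli operator $S$ is not reachable. Then the records have the same law for the two initial states $2^{-n}(\Id\pm S)$ of the qubits.
\end{proposition}
\proof
By~\eqref{eq:tilt}, every $\mathcal A_k^\xi$ preserves the linear span of the reachable operators. Hence $O(t_0)$ lies in this span, and $\Tr(SO(t_0))=0$. The two characteristic functionals therefore coincide.
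\eop

For the converse, set $h=1/(4b^2+6)$. Divide the time axis into \emph{blocks} of length $bh$, each consisting of $b$ \emph{slots} of length $h$. This division is used only in processing the records. For a given block, let $\Delta_iY_k$ be the increment of $Y_k$ over its $i$-th slot. With the chain of $S_s$, define
\begin{equation}\label{eq:chi}
\chi_s:=e_s\textstyle\prod_{i=1}^{\ell}\sin(\Delta_iY_{k_i})\in[-1,1].
\end{equation}
A set $A$ of stabilizer indices is \emph{separated} if no check has a support meeting $\Lambda_s$ for two different $s\in A$. The sets $\Lambda_s$, $s\in A$, are then disjoint.

\begin{theorem}\label{thm:product}
Assume \textbf{A2} and \textbf{A3}, and let $A$ be separated. Suppose that, throughout a block starting at $t_0$, every perturbation term meeting $\bigcup_{s\in A}\Lambda_s$ vanishes, and $\theta_k\ge\underline\theta>0$ for all checks in the chains of $A$. Then there are numbers $\mu_s\in[(h\underline\theta/4)^b,1]$ such that, for every state $\rho(t_0)$ and every $A'\subseteq A$,
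\begin{equation}\label{eq:product}
\mathbb E\prod_{s\in A'}\chi_s=\Tr\Big(\rho(t_0)\prod_{s\in A'}S_s\Big)\prod_{s\in A'}\mu_s .
\end{equation}
If, in addition, $S_s\rho(t_0)=\sigma_s\rho(t_0)$ with $\sigma_s=\pm1$ for all $s\in A$, then for $0<\mu\le(h\underline\theta/4)^b$,
\begin{equation}\label{eq:laplace}
\mathbb E\exp\Big(-\mu\sum_{s\in A}\sigma_s\chi_s\Big)\le e^{-\mu^2|A|/2}.
\end{equation}
\end{theorem}

\proof
For a Pauli operator $P$, let $\lambda(P)$ be the sum of $2\gamma_k$ over the checks that anticommute with $P$. Thus $\sum_k\mathcal A_k^0(P)=-\lambda(P)P$. If $P_s$ is supported in $\Lambda_s$, then $0\le\lambda(P_s)\le2b^2$ by \textbf{A3}. Separation gives $\lambda(\prod_sP_s)=\sum_s\lambda(P_s)$. Also $\mathcal P^\dagger(t,\prod_sP_s)=0$, since all nonzero $H_B$ and $J_{B,l}$ act on other tensor factors.

Write each sine as $\sin a=\sum_{\varsigma=\pm1}\varsigma e^{\ii\varsigma a}/(2\ii)$, and solve~\eqref{eq:characteristic} backward through the slots. Consider slot $i$ with terminal value $\prod_{s\in A'}P_s$, where $P_s=G_{k_{i+1}}\cdots G_{k_\ell}$ is formed from the chain of $S_s$. If this chain is shorter than $i$, the factor $P_s=\Id$ does not change. Otherwise put $G=G_{k_i}$, which commutes with $P_s$, and take $\xi_{k_i}=\varsigma_s$. By the preceding paragraph and~\eqref{eq:tilt}, the generator acts as a sum of generators on the separate factors. The solution is therefore a product whose factors are
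\[
x_sP_s+\ii\varsigma_sy_s\,GP_s .
\]
In backward time, with $\alpha=\alpha_{k_i}(1)$ and $\beta=\beta_{k_i}(1)$, the coefficients satisfy
\[
\dot x_s=-(\lambda(P_s)+\alpha)x_s-\beta y_s,\qquad
\dot y_s=-(\lambda(GP_s)+\alpha)y_s+\beta x_s,\qquad (x_s,y_s)(0)=(1,0).
\]
These equations do not involve the signs or the set $A'$. The function $x_s^2+y_s^2$ is nonincreasing, so $|\dot x_s|\le2b^2+3=1/(2h)$ and $x_s\ge1/2$ on $[0,h]$. Variation of constants yields
\[
1\ge y_s(h)\ge e^{-(2b^2+1)h}\,\underline\theta h/2\ge\underline\theta h/4 .
\]
Summing over $\varsigma_s$ with the weights $\varsigma_s/(2\ii)$ replaces $P_s$ by $y_s(h)GP_s$. After all slots, this proves~\eqref{eq:product}, where $\mu_s$ is the product of the $\ell$ numbers $y_s(h)$.

By convexity, $e^{-\mu a}\le\cosh\mu-a\sinh\mu$ for $a\in[-1,1]$. Expanding the product of these bounds and using~\eqref{eq:product}, we bound the left side of~\eqref{eq:laplace} by $\prod_s(\cosh\mu-\mu_s\sinh\mu)$. Each factor is positive and at most $\cosh\mu-\mu\sinh\mu\le1-\mu^2/2$.
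\eop

The gain $\mu_s$ depends on the unknown rates, but it is positive and independent of the state. Thus the sign of an accumulated value of $\chi_s$ identifies the eigenvalue of a conserved stabilizer with exponentially small error, and no calibration is needed.

\section{Error correction by the reduced filter}
\label{sec:correction}

We now convert the statistics~\eqref{eq:chi} into a decoder and analyze it in the presence of weak checks and perturbations.

\subsection{Construction of the reduced filter}

Propagating~\eqref{eq:SME} would require exponentially many variables and the values of all coefficients. Reduced filters keep only statistics of the QND sectors~\cite{cardona}, and this reduction can be made robust against measurable parameter variations~\cite{liang}. Here even the number of sectors is exponential, so we keep one running sum for each stabilizer.

Fix integers $N\ge1$ and $\nu\ge2$, and set $\tau=Nbh$ and $M=2^{\nu-1}$. Cut $[0,T]$ into \emph{fast windows} of length $\tau$ and into \emph{slow windows} of length $M\tau$; the last window of each kind may be shorter. Each stabilizer uses the windows of its own kind, numbered $i=1,\dots,i_s$. The reduced filter returns the readouts
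\begin{equation}\label{eq:readout}
\hat\sigma_{s,i}:=\operatorname{sign}\Big(\sum_{\text{blocks in window }i}\chi_s\Big),\qquad 1\le i<i_s,
\end{equation}
with $\operatorname{sign}0=1$. Put $\hat\sigma_{s,0}=1$, and let $\hat\sigma_{s,i_s}$ be the outcome of the final ideal measurement. For $1\le i\le i_s$, the \emph{detector} $(s,i)$ takes the value $\mathfrak d_{s,i}=1$ if $\hat\sigma_{s,i}\ne\hat\sigma_{s,i-1}$, and $\mathfrak d_{s,i}=0$ otherwise.

The two window lengths serve different purposes. During a fast window, a weak check should be unlikely to act. During a slow window, it must act often enough to reveal the slow stabilizers.

\subsection{Fault model for the reduced filter}

Let $j$ range over the fast windows. The set $\mathcal X$ of \emph{locations} has three kinds of elements, each with a cost $w$ and a group of fault values.
\begin{itemize}
\item A \emph{qubit location} $(v,j)$, $v\in[n]$, has cost $\nu$. Its values are the Pauli operators on $v$, modulo phases.
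\item A \emph{check location} $(k,j)$, with $G_k$ weak, has cost $1$. Its values are $\Id$ and $G_k$.
\item A \emph{readout location} $(s,i)$, $1\le i<i_s$, has cost $1$ if $S_s$ is fast and cost $\nu$ if $S_s$ is slow. Its values are ``correct'' and ``flipped''.
\end{itemize}
Locations of the first two kinds are called \emph{dynamical}. Locations of cost $1$ are \emph{light}, and the others are \emph{heavy}. For $A\subseteq\mathcal X$, let $A_{\rm dyn}$ and $A_{\rm light}$ be the corresponding subsets, and let $w(A)=\sum_{x\in A}w(x)$.

A \emph{history} $f$ assigns a value to each location. Histories form a vector space over $\mathbb F_2$. Let $\supp f$ be the set of locations with nontrivial values, and let $E(f)$ be the product of the dynamical values, modulo phases. Define $(\partial f)_{s,i}\in\mathbb F_2$ as the number of dynamical values in window $i$ of $S_s$ that anticommute with $S_s$, plus the number of flipped readouts among $(s,i-1)$ and $(s,i)$. Every readout occurs in two detectors, so
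\begin{equation}\label{eq:telescope}
\textstyle\sum_i(\partial f)_{s,i}=0\quad\Longleftrightarrow\quad E(f)\text{ commutes with }S_s .
\end{equation}

We say that the detector $(s,i)$ \emph{touches} the following locations: the readouts $(s,i-1)$ and $(s,i)$, when they exist; the qubit locations in its window with $v\in\Lambda_s$; and, if $S_s$ is fast, the check locations in its window whose support meets $\Lambda_s$. By \textbf{A1}, $(\partial f)_{s,i}$ depends only on the values at these locations. Two locations are \emph{adjacent} if some detector touches both. Consequently,
\begin{equation}\label{eq:restriction}
\partial f=0,\quad \supp f\subseteq U\quad\Longrightarrow\quad \partial(f|_C)=0\ \text{ for every component $C$ of $U$.}
\end{equation}
By \textbf{A3}, a location is touched by at most $b^2$ detectors. A fast detector touches at most $2+b+b^2\le2b^2$ locations. A slow detector touches at most $2+bM$ locations, all of them heavy. Hence, with $\Delta=2b^4$, every location has at most $\Delta$ neighbors through fast detectors, and at most $\Delta M$ further neighbors, which are heavy.

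A \emph{decoder} maps the detector values $\mathfrak d$ to a history $\hat f$ and a set $D\subseteq\mathcal X$ containing $\supp\hat f$. The correction applied at time $T$ is $E(\hat f)$. We require the following property, for a constant $\kappa\ge1$.
\begin{description}
\item[\textbf{A5:}] Whenever $\mathfrak d=\partial f$, the output satisfies $\partial\hat f=\partial f$, and every component $C$ of $\supp f\cup D$ satisfies $w(C)\le\kappa\,w(C\cap\supp f)$.
\end{description}
Such a decoder always exists. Indeed, let $\hat f$ minimize $w(\supp\hat f)$ subject to $\partial\hat f=\mathfrak d$, and take $D=\supp\hat f$. By~\eqref{eq:restriction}, replacing $\hat f$ by $f$ on a component $C$ preserves the constraint. Thus $w(C\cap D)\le w(C\cap\supp f)$, and \textbf{A5} holds with $\kappa=2$. This is the exchange argument of~\cite{kovalev,gottesman}.

\subsection{Protection of the logical subsystem}

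Weak measurements and coherent perturbations do not produce a classical random set of faults. We therefore expand amplitudes, as in~\cite{terhal,aharonov}, and bound suitable partial sums of the expansion.

\subsubsection{Expansion in fault sets}

By linearity, we may assume that $\rho(0)$ is given by a unit vector $\psi(0)\in\mathcal H_0$. Let $\mathbb Q$ be a reference measure under which the following processes are independent. The diffusive records $Y_k$ and auxiliary processes $\tilde W_k,\tilde W_{B,l}$ are Wiener processes. For each projective channel and $o=\pm1$, $\mathcal N_{k,o}$ is a Poisson process of intensity $\gamma_k(t)$, whose points are independently reported to $Y_k$ as $o$ with probability $(1+\eta_k)/2$, and as $-o$ otherwise.

Attach a complex variable $z_x$ to every dynamical location. In fast window $j$, put $z_B=\prod_{v\in B}z_{(v,j)}$, put $z_k=z_{(k,j)}$ for weak checks, and put $z_k=1$ for strong checks. Consider the linear equation
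\begin{align}
d\psi={}&\sum_{k\text{ diffusive}}z_k\Big[-\frac{\gamma_k}2dt+G_k\big(\sqrt{\theta_k}\,dY_k+\sqrt{\gamma_k-\theta_k}\,d\tilde W_k\big)\Big]\psi\nonumber\\
&+\sum_{k\text{ projective}}z_k\sum_{o=\pm1}\big(\sqrt2\,\Pi_{k,o}-\Id\big)\psi(t-)\,d\mathcal N_{k,o}\nonumber\\
&+\sum_Bz_B\Big[\Big(-\ii H_B-\frac12\sum_lJ_{B,l}^*J_{B,l}\Big)dt+\sum_lJ_{B,l}\,d\tilde W_{B,l}\Big]\psi .\label{eq:linear}
\end{align}

\begin{lemma}\label{lem:linear}
Equation~\eqref{eq:linear} has the following properties.
\begin{enumerate}[(i)]
\item If all $z_x\in\{0,1\}$, it represents~\eqref{eq:SME} with the terms having $z_k=0$ or $z_B=0$ deleted. That is, $\mathbb E_{\mathbb Q}[\varphi(Y)\psi(t)\psi(t)^*]=\mathbb E[\varphi(Y)\rho(t)]$ for bounded functionals $\varphi$ of the records up to time $t$, where a deleted channel outputs independent noise.
\item For any square-integrable adapted initial vector at any initial time, the solution is an entire $L^2(\mathbb Q)$-valued function of $z$. If each $z_x$ is zero or has modulus at least one, then
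\[
\frac d{dt}\mathbb E_{\mathbb Q}\|\psi\|^2\le\Big(\sum_{k:\,z_k\notin\{0,1\}}6\gamma_k|z_k|^2+\sum_{B:\,z_B\notin\{0,1\}}2\varepsilon_B|z_B|^2\Big)\mathbb E_{\mathbb Q}\|\psi\|^2 .
\]
\end{enumerate}
\end{lemma}
Appendix~\ref{app:linear} contains the proof.

Let $\omega$ denote a realization of the driving processes together with an outcome of the final measurement. We use the product of $\mathbb Q$ and counting measure, and $\|\cdot\|_2$ is the associated $L^2$ norm. Let $\Psi(\omega)$ be the solution at time $T$ with all $z_x=1$, multiplied by the projection for the final outcome.

For a readout location, set $Q_{s,i}=(\Id-\hat\sigma_{s,i}S_s)/2$. For a set $R$ of readout locations, define $\Psi(z,R)$ like $\Psi$, but with parameters $z$ and with an additional projection at the end of the window of each readout $(s,i)$. This projection is $Q_{s,i}$ if $(s,i)\in R$, and $\Id-Q_{s,i}$ otherwise. Writing $\mathbf 1_{F'}$ for the indicator vector of $F'$, put
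\[
\Psi_F:=\sum_{F'\subseteq F_{\rm dyn}}(-1)^{|F_{\rm dyn}\setminus F'|}\,\Psi(\mathbf 1_{F'},F\setminus F_{\rm dyn}),\qquad F\subseteq\mathcal X .
\]
M\"obius inversion gives $\Psi=\sum_F\Psi_F$.

\begin{lemma}\label{lem:histories}
Assume \textbf{A1}. For almost every $\omega$, the vector $\Psi_F(\omega)$ lies in the sum of the subspaces $E(f)\mathcal H_0$ over the histories $f$ with $\supp f\subseteq F$ and $\partial f=\mathfrak d(\omega)$.
\end{lemma}
\proof
It suffices to treat $\Psi(\mathbf 1_{F'},R)$ with $F'\cup R\subseteq F$. Let $\mathfrak B$ be the algebra generated by the strong checks and the operators on $\mathcal H_E$. By \textbf{A1}, it preserves $E\mathcal H_0$ for every Pauli operator $E$. In fast window $j$, all coefficients of~\eqref{eq:linear} lie in the algebra $\sum_{E'}E'\mathfrak B$, where $E'$ ranges over the products of values at the locations of $F'$ in this window. The propagator over the window therefore lies in the same algebra.

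Expand the propagators accordingly. Each term specifies dynamical values on $F'$. We complete them to a history $f$ by flipping exactly the readouts in $R$. At the end of any window, the term lies in $E\mathcal H_0$, where $E$ is the product of the values chosen so far. On this subspace, $S_s$ equals its commutation sign with $E$. Hence each inserted projection, and the final one, acts on the term as zero or as the identity. The term survives only if $\hat\sigma_{s,i}$ differs from this commutation sign exactly for $(s,i)\in R$. This implies $\partial f=\mathfrak d(\omega)$.
\eop

\subsubsection{Uniform amplitude estimate}

Given $g\in(0,1)$, we choose the parameters in two stages. Put $\mu_{\rm f}=(h\underline\eta\,\underline\gamma/4)^b$ and $r_1=1+e^3/g$. Choose $N$, and then $\delta$, such that
\begin{equation}\label{eq:fastparameters}
\tau=Nbh\ge1,\qquad \exp\big(-\mu_{\rm f}^2N/(4b^4)\big)\le g,\qquad \delta=1/(\tau r_1^2).
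\end{equation}
Next, for $\underline\delta\in(0,\delta]$, put $\mu_{\rm sl}=\min\{1/N,\mu_{\rm f},(h\underline\eta\,\underline\delta/4)^b\}$. Choose $\nu$, and then $r_2$ and $\varepsilon$, such that
\begin{equation}\label{eq:slowparameters}
\exp\big(-\mu_{\rm sl}^2MN/(4b^4)\big)\le g^\nu,\qquad r_2=1+e^3/g^\nu,\qquad \varepsilon=1/(\tau r_2^{2b}).
\end{equation}
The first inequality holds for large $\nu$ because $M=2^{\nu-1}$.

\begin{lemma}\label{lem:amplitude}
Assume \textbf{A1}--\textbf{A4} and~\eqref{eq:fastparameters}--\eqref{eq:slowparameters}. If $\overline A\subseteq V\subseteq\mathcal X$, then
\[
\Big\|\sum_{F:\,F\cap V=A}\Psi_F\Big\|_2\le2^{|A|}\,e^{|V_{\rm light}|}\,g^{w(A)/(b^2+3)} .
\]
\end{lemma}

\proof
Denote the sum by $\Sigma$. For $z\in\mathbb C^{A_{\rm dyn}}$, define $\Phi(z)$ as follows. Complete $z$ by zeros on $V\setminus A$ and by ones outside $V$. Insert $Q_{s,i}$ for the readouts in $A$, insert $\Id-Q_{s,i}$ for those in $V\setminus A$, and insert nothing for the others. Summing over the unrestricted locations gives
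\begin{equation}\label{eq:difference}
\Sigma=\sum_{A'\subseteq A_{\rm dyn}}(-1)^{|A_{\rm dyn}\setminus A'|}\,\Phi(\mathbf 1_{A'}).
\end{equation}

We first use the dynamical locations. For an entire function $u$ and $r>1$,
\[
u(1)-u(0)=\frac1{2\pi\ii}\oint_{|z|=r}\frac{u(z)}{z(z-1)}\,dz ,
\]
whose norm is at most $(r-1)^{-1}\sup_{|z|=r}\|u(z)\|$. Apply this formula in each variable of~\eqref{eq:difference}, with radius $r_1$ at check locations and $r_2$ at qubit locations. The inserted projections are adapted contractions that do not depend on $z$. In Lemma~\ref{lem:linear}(ii), a check location of $A$ contributes at most $6\delta r_1^2\tau=6$ to the integrated growth rate. A qubit location of $A$ contributes at most $2\varepsilon r_2^{2b}\tau=2$. Thus $\|\Phi(z)\|_2\le e^{3|A_{\rm dyn}|}$ on the contours, and
\begin{equation}\label{eq:dynamicalbound}
\|\Sigma\|_2\le g^{w(A_{\rm dyn})}.
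\end{equation}

We next use the readouts. Call a readout $(s,i)\in A$ \emph{clean} if the detector $(s,i)$ touches no location of $A_{\rm dyn}$. Let $R$ be either the set $R_{\rm f}$ of clean fast readouts or the set $R_{\rm sl}$ of clean slow readouts. Accordingly, let $(\mu,N')$ be $(\mu_{\rm f},N)$ or $(\mu_{\rm sl},MN)$. By \textbf{A3}, the checks meeting a given $\Lambda_s$ meet at most $b^4$ of the sets $\Lambda_{s'}$, including $\Lambda_s$. A greedy selection thus gives $R'\subseteq R$ with $|R'|\ge|R|/b^4$, whose stabilizers are separated in each window.

Fix $A'\subseteq A_{\rm dyn}$. Consider the dynamics with the corresponding terms deleted, supplemented by a projective measurement of $S_s$ at the end of the window of each readout $(s,i)\in V$. Denote its outcome by $\sigma_{s,i}$. By Lemma~\ref{lem:linear}(i), $\|\Phi(\mathbf 1_{A'})\|_2^2$ is the probability that the readouts of $V$ with $\hat\sigma_{s,i}\ne\sigma_{s,i}$ are exactly those of $A$. By~\eqref{eq:readout} and Markov's inequality,
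\begin{equation}\label{eq:markov}
\|\Phi(\mathbf 1_{A'})\|_2^2\le\mathbb E\exp\Big(-\mu\sum_{(s,i)\in R'}\sigma_{s,i}\sum_{\text{blocks in window }i}\chi_s\Big).
\end{equation}
For $(s,i)\in R'$, all dynamical locations touched by the detector $(s,i)$ belong to $\overline A\setminus A\subseteq V\setminus A$. Hence, throughout its window, all perturbation terms meeting $\Lambda_s$ are deleted. If $S_s$ is fast, so are the weak checks meeting $\Lambda_s$. By \textbf{A1}, $S_s$ commutes with all remaining coefficients and with all inserted measurements. Its measurement can therefore be moved to the beginning of the window, and the state stays in the resulting eigenspace until the window ends.

Call a pair consisting of a readout $(s,i)\in R'$ and a block of its window \emph{spoiled} if a check in the chain of $S_s$ is deleted during that block. In the fast case there are no spoiled pairs, by \textbf{A2}. In the slow case, every deleted check location lies in $V_{\rm light}$ and, by separation, spoils at most $N$ pairs. Now evaluate~\eqref{eq:markov} by conditioning successively on the past at the beginning of each block. Apply~\eqref{eq:laplace} jointly to the unspoiled pairs of the block, and bound the factor of each spoiled pair by $e^\mu\le e^{-\mu^2/2+2\mu}$. Since $\mu_{\rm sl}N\le1$, we obtain in both cases
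\[
\|\Phi(\mathbf 1_{A'})\|_2^2\le\exp\Big(-\frac{\mu^2N'|R|}{2b^4}+2|V_{\rm light}|\Big)\le e^{2|V_{\rm light}|}g^{2w(R)} .
\]
Together with~\eqref{eq:difference}, this gives
\begin{equation}\label{eq:readoutbound}
\|\Sigma\|_2\le2^{|A|}e^{|V_{\rm light}|}g^{w(R)},\qquad R\in\{R_{\rm f},R_{\rm sl}\}.
\end{equation}

Finally, a location $x\in A_{\rm dyn}$ prevents at most $b^2$ readouts from being clean. Each of them costs at most $w(x)$, since slow detectors touch only heavy locations. Therefore,
\[
w(A)\le(1+b^2)\,w(A_{\rm dyn})+w(R_{\rm f})+w(R_{\rm sl}).
\]
One of $w(A_{\rm dyn})$, $w(R_{\rm f})$ and $w(R_{\rm sl})$ is thus at least $w(A)/(b^2+3)$. The claim follows from~\eqref{eq:dynamicalbound} or~\eqref{eq:readoutbound}.
\eop

The costs also compensate for the large number of neighbors of a heavy location.
\begin{lemma}\label{lem:count}
Assume \textbf{A3} and let $p=1/(e^2\Delta)$. For every $x\in\mathcal X$, the sum of $p^{w(C)}$ over the connected sets $C\ni x$ is at most $1$.
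\end{lemma}
\proof
Let $Z_x^{(r)}$ be the sum restricted to $|C|\le r$, so that $Z_x^{(0)}=0$. Each component of $C\setminus\{x\}$ contains a neighbor of $x$. Hence $Z_x^{(r)}\le p^{w(x)}\prod_{y\sim x}(1+Z_y^{(r-1)})$. The degree bounds give $\sum_{y\sim x}\Delta^{-w(y)}\le1+\Delta M\Delta^{-\nu}\le2$. By induction on $r$, we obtain $Z_x^{(r)}\le e^2p^{w(x)}\le\Delta^{-w(x)}$.
\eop

\subsubsection{Exponential suppression of logical errors}

The last step sums all faults away from the large clusters before taking norms. This cluster resummation was developed for coherent noise in~\cite{han,zhao}; we give the form needed here in full.

\begin{theorem}\label{thm:main}
Fix $b\ge2$, $\kappa\ge1$ and $\underline\eta,\underline\gamma\in(0,1]$. There exist $N$ and $\delta>0$, depending only on these constants, with the following property. For every $\underline\delta\in(0,\delta]$, there exist $\nu$ and $\varepsilon>0$, depending only on the same constants and on $\underline\delta$, such that \textbf{A1}--\textbf{A5} imply
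\begin{equation}\label{eq:main}
\mathrm{err}(T)\le36\,b^2n^2(1+T)^2\,e^{-2d/b},\qquad T>0 .
\end{equation}
\end{theorem}

\proof
Choose $g\in(0,1)$ such that
\begin{equation}\label{eq:g}
4e^{\Delta+1}g^{1/(\kappa(b^2+3))}\le p/e ,
\end{equation}
and fix the parameters by~\eqref{eq:fastparameters}--\eqref{eq:slowparameters}. Call a pair $(C,A)$ \emph{large} if $C\subseteq\mathcal X$ is connected, $|C|\ge d/b$, $A\subseteq C$ and $w(C)\le\kappa w(A)$. Let $\Gamma(F,\omega)$ be the set of large pairs $(C,F\cap C)$ for which $C$ is a component of $F\cup D(\omega)$. Define
\[
\Psi_{\rm good}(\omega):=\sum_{F:\,\Gamma(F,\omega)=\varnothing}\Psi_F(\omega).
\]

We first show that this vector is corrected exactly. Let $\Gamma(F,\omega)=\varnothing$, and let $f$ be a history as in Lemma~\ref{lem:histories}. A component $C$ of $F\cup D$ is a disjoint union of components of $\supp f\cup D$ and of locations in $F\setminus\supp f$. Thus \textbf{A5} gives $w(C)\le\kappa w(F\cap C)$. Since $(C,F\cap C)$ is not large, we have $|C|<d/b$. By~\eqref{eq:restriction} and~\eqref{eq:telescope}, the operator $E((f+\hat f)|_C)$ commutes with all stabilizers. It acts on at most $b|C|<d$ qubits, so it also commutes with all logical operators. Multiplying over the components shows that $E(\hat f)E(f)$ acts trivially on $\mathcal H_L$. Hence $E(\hat f)\Psi_{\rm good}(\omega)\in\phi\otimes\mathcal H_G\otimes\mathcal H_E$, and
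\begin{equation}\label{eq:infidelity}
1-\langle\phi,\rho_{\rm out}\phi\rangle=\big\|(\Id-\phi\phi^*)E(\hat f)\Psi\big\|_2^2\le\|\Psi-\Psi_{\rm good}\|_2^2 .
\end{equation}

We now bound the remainder. By inclusion--exclusion,
\[
\Psi_{\rm good}(\omega)-\Psi(\omega)=\sum_{\Gamma\ne\varnothing}(-1)^{|\Gamma|}\sum_{F:\,\Gamma\subseteq\Gamma(F,\omega)}\Psi_F(\omega),
\]
where $\Gamma$ ranges over the families of large pairs whose sets $C$ are pairwise disjoint and nonadjacent. For such a family, let $C_\Gamma$ and $A_\Gamma$ be the unions of its sets $C$ and $A$, and put $V=\overline{C_\Gamma}$. Then $\Gamma\subseteq\Gamma(F,\omega)$ holds if and only if
\[
F\cap V=A_\Gamma\qquad\text{and}\qquad C_\Gamma\setminus A_\Gamma\subseteq D(\omega)\cap V\subseteq C_\Gamma .
\]
The second condition does not involve $F$. The inner sum is therefore the sum in Lemma~\ref{lem:amplitude}, multiplied by an indicator function of $\omega$. Since $|V_{\rm light}|\le(\Delta+1)|C_\Gamma|$, its norm is at most
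\[
\prod_{(C,A)\in\Gamma}a(C),\qquad a(C):=(2e^{\Delta+1})^{|C|}\,g^{w(C)/(\kappa(b^2+3))}.
\]
It follows that $\|\Psi-\Psi_{\rm good}\|_2\le e^{\Theta}-1$, where $\Theta$ is the sum of $a(C)$ over all large pairs. There are at most $2^{|C|}$ choices of $A$ for each $C$, and $w(C)\ge|C|$. By~\eqref{eq:g} and Lemma~\ref{lem:count},
\[
\Theta\le\sum_{C\text{ connected},\ |C|\ge d/b}(p/e)^{w(C)}\le|\mathcal X|\,e^{-d/b}\le3bn(1+T)\,e^{-d/b}.
\]
The last step uses $\tau\ge1$ and the fact that there are at most $bn$ checks and $bn$ stabilizers. If the right side exceeds $1$, then~\eqref{eq:main} is trivial. Otherwise $e^\Theta-1\le2\Theta$, and~\eqref{eq:infidelity} completes the proof.
\eop

\begin{remark}
The bound $\delta$ does not depend on $\underline\delta$. Thus all sufficiently small positive weak rates are admissible, and only the tolerated perturbation strength decreases with them. Without weak checks, every choice of positive bounds $\underline\gamma$ and $\underline\eta$ has a positive threshold. The filter and the decoder use only the bounds in \textbf{A4}, and not the actual coefficients. The constants in the proof establish existence and are far too conservative to estimate practical thresholds.
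\end{remark}

\section{Examples: Memories with two-qubit measurements}
\label{sec:examples}

\subsection{The randomly measured honeycomb model}

Let $L\ge4$ be even. Each cell $c\in(\mathbb Z/L\mathbb Z)^2$ carries two qubits $(c,1)$ and $(c,2)$. With the unit vectors $a_1,a_2$, the checks are the $z$-, $x$- and $y$-bonds
\[
\pZ_{c,1}\pZ_{c,2},\qquad \pX_{c,2}\pX_{c+a_1,1},\qquad \pY_{c,2}\pY_{c+a_2,1},
\]
monitored at rates $1$, $\gamma_x$ and $\gamma_y$. For projective channels, the successive measured bonds are independent, and their types have probabilities proportional to these rates. With $\eta_k=1$ and $\mathcal P=0$, this is the dynamics of~\cite{sriram}, embedded in continuous time.

Declare the $z$-bonds strong and the other bonds weak. The fast stabilizers are the $z$-bonds themselves. The slow stabilizers are the hexagon operators
\[
S^{\rm hex}_c=\pZ_{c,2}\;\pY_{c+a_1,1}\pX_{c+a_1,2}\;\pZ_{c+a_1+a_2,1}\;\pX_{c+a_2,1}\pY_{c+a_2,2},
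\]
which commute with all bonds. On the subspace where all $z$-bonds equal $+1$, each cell is one qubit, with $\tilde\pZ_c=\pZ_{c,1}=\pZ_{c,2}$ and $\tilde\pY_c=\pX_{c,1}\pY_{c,2}=\pY_{c,1}\pX_{c,2}$. After exchanging $\tilde\pY$ and $\tilde\pZ$ on the cells with odd coordinate sum, the hexagons become the stabilizers of the toric code on an $L\times L$ checkerboard~\cite{kitaev}. This code has two logical qubits and distance $L$. A Pauli operator commuting with the $z$-bonds acts only on the effective qubits of the cells that it meets. Hence \textbf{A1} holds with two logical qubits and $d\ge L$.

Number the bonds around a hexagon cyclically by $1,\dots,6$. Bonds of equal parity are disjoint, and each even bond anticommutes with exactly two odd bonds. Thus $(2,4,6,1,3,5)$ is a chain for the hexagon operator, and \textbf{A2}--\textbf{A3} hold with $b=6$.

To decode, we use two graphs whose edges are histories. The \emph{boundary} of a set of edges consists of its vertices of odd degree.
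\begin{enumerate}
\item The vertices of the first graph are the slow detectors. A nontrivial value at a single heavy location flips exactly two of them and defines an edge of length $1$. Let $\hat f_1$ be the sum of a shortest edge set whose boundary is the slow part of $\mathfrak d$.
\item The vertices of the second graph are the fast detectors. A fault at a single light location defines an edge of length $1$. For each cell $c$ and any two fast windows in the same slow window, the pair of faults $\pX_{c,1}$ in these windows defines an edge of length $2\nu$, called a \emph{shortcut}. Each edge flips two fast detectors and no slow detector. Let $\hat f_2$ be the sum of a shortest edge set whose boundary is $\mathfrak d+\partial\hat f_1$.
\end{enumerate}
The output is $\hat f=\hat f_1+\hat f_2$, and $D$ consists of all locations used by the selected edges. Both steps reduce to minimum-weight perfect matching~\cite{edmonds}, so they take time polynomial in $L$ and $T$.

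\begin{proposition}\label{prop:matching}
For all $N$ and $\nu$, this decoder satisfies \textbf{A5} with $\kappa=16$.
\end{proposition}
We prove this in Appendix~\ref{app:matching}. Theorem~\ref{thm:main}, with $n=2L^2$ and $\underline\delta=\min\{\gamma_x,\gamma_y\}$, now gives the following answer to the question of~\cite{sriram}.

\begin{corollary}\label{cor:honeycomb}
For every $\underline\eta\in(0,1]$ there exists $\delta>0$ such that, for all $\gamma_x,\gamma_y\in(0,\delta]$, there exist $\varepsilon>0$ and a polynomial-time decoder with the following property. For diffusive or projective channels of efficiency at least $\underline\eta$, and for every perturbation satisfying \textbf{A4} with $b=6$, the honeycomb model stores two qubits with
\[
\mathrm{err}(T)\le\big(72L^2(1+T)\big)^2e^{-L/3}
\]
for all even $L\ge4$ and all $T>0$.
\end{corollary}
For projective channels, this allows any fixed probability below $1/2$ of misreporting an outcome.

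\subsection{Arbitrary LDPC stabilizer codes}

Stabilizer codes can be implemented by scheduled one- and two-qubit operations~\cite{rodatz}, and by subsystem codes with three-qubit checks~\cite{baspin}. To apply Theorem~\ref{thm:main}, we construct two-qubit checks that conserve the logical operators and make every stabilizer reachable.

\begin{corollary}\label{cor:ldpc}
Consider a stabilizer code on $n_0$ qubits with distance $d_0$. Suppose that each generator acts on at most $u$ qubits and each qubit belongs to at most $u$ generators, where $u\ge4$ is even. Then there is a family of one- and two-qubit checks on $n\le(1+2u^2)n_0$ qubits, with the same number of logical qubits and $d\ge d_0/u$, that satisfies \textbf{A1}--\textbf{A3} with no weak checks and with $b$ depending only on $u$. Consequently, \eqref{eq:main} holds under minimum-cost decoding, with a threshold $\varepsilon>0$ depending only on $u$, $\underline\gamma$ and $\underline\eta$.
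\end{corollary}

\proof
A \emph{junction} consists of four ancilla qubits $1,2,3,4$ with the checks
\[
K_1=\pX_1\pZ_2,\quad K_2=\pZ_1\pX_2,\quad K_3=\pX_3\pZ_4,\quad K_4=\pZ_3\pX_4,\quad \pY_2\pY_3 .
\]
The operators $K_a$ commute with each other. Each $K_a$ anticommutes with $\pY_2\pY_3$ and with $\pZ_a$, and commutes with $\pZ_{a'}$ for $a'\ne a$.

Write each generator as $T_s=\pm P_{s,1}\cdots P_{s,u}$, where the factors are single-qubit Pauli operators on distinct qubits, padded with identities. Attach to $T_s$ a row of $u/2-1$ junctions. Join qubit $4$ of each junction to qubit $1$ of the next by a \emph{link check} $\pZ\otimes\pZ$. Exactly $u$ ancillas $a(s,1),\dots,a(s,u)$ belong to no link. For these, add the \emph{port checks} $P_{s,i}\pZ_{a(s,i)}$. There are at most $un_0$ generators, so the bound on $n$ holds.

Let $O$ be a Pauli operator on the original qubits that commutes with all $T_s$. Mark $a(s,i)$ if $O$ anticommutes with $P_{s,i}$. Each row receives an even number of marks. Then mark both ends of a link if the junctions preceding it contain an odd number of marked ports. Every junction now contains an even number of marks. Hence
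\[
\tilde O:=O\textstyle\prod_{a\text{ marked}}K_a
\]
commutes with every check. The map $O\mapsto\tilde O$ preserves commutation relations. Take $S_s=\tilde T_s$, and lift the logical operators in the same way. A code state tensored with the ancilla state in which all $K_a=+1$ is a common $+1$ eigenvector of the $S_s$. This proves \textbf{A1}.

We build a chain for $S_s$ from right to left, starting from $\Id$. For each junction of $T_s$, multiply by $K_2$, $K_3$ and $\pY_2\pY_3$, in this order. These steps are allowed and produce $\pm\pZ_1\pZ_2\pZ_3\pZ_4$. Next multiply by the link checks and the port checks of $T_s$. Each commutes with the current product, and the result is $\pm T_s$. Finally multiply by the operators $K_a$ occurring in $\tilde T_s$. They commute with $T_s$ and with each other, and they belong to the at most $u^2$ generators overlapping $T_s$. Thus \textbf{A2} and \textbf{A3} hold with $b$ depending only on $u$.

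It remains to bound the distance. Work modulo phases and products of checks. At a port, $\pZ_{a(s,i)}$ is equivalent to $P_{s,i}$. In each junction, $\pZ_4$ is equivalent to $\pZ_1\pZ_2\pZ_3$ and to $\pZ_1$ of the next junction, if there is one. The check $K_a$ makes $\pX_a$ equivalent to a $\pZ$ operator of the same junction. By induction along the row, every Pauli operator on one ancilla is equivalent to a product of some of the $P_{s,i}$. Hence a Pauli operator $E$ on $t$ qubits is equivalent to an operator $E'$ on at most $ut$ original qubits. Moreover, $E$ commutes with $\tilde O$ if and only if $E'$ commutes with $O$. This gives $d\ge d_0/u$.
\eop

There are LDPC stabilizer codes with constant rate and linear distance~\cite{panteleev}. For them, Corollary~\ref{cor:ldpc} gives a time-independent arrangement of one- and two-qubit measurements that stores $\Theta(n)$ qubits for a time exponential in $n$. We make no claim about the complexity of minimum-cost decoding in this generality.

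\section{Conclusions and future work}
\label{sec:conclusion}

We proved that quantum memories with noncommuting checks can be fault tolerant without a measurement schedule. The order of the checks is restored in the classical processing of the records. The exact factorization of the resulting statistics, combined with two time scales for checks that both reveal and create errors, yields a threshold that is uniform over unknown time-varying coefficients. The theorem applies to the randomly measured honeycomb model and to two-qubit realizations of all LDPC stabilizer codes.

For the honeycomb model, the proof covers a neighborhood of each corner of the phase diagram, with all three rates positive. Whether the whole area-law phase of~\cite{sriram,lavasani} is fault tolerant remains open. Realistic threshold values, noisy encoding and final readout, and logical gates under continuous monitoring are further subjects for study.

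\appendix

\section{Proof of Lemma~\ref{lem:linear}}
\label{app:linear}

With all $z_x=1$, equation~\eqref{eq:linear} is the usual linear form of a measurement process with diffusive and counting outputs~\cite{holevo,barchielli}. The physical law has density $\|\psi\|^2$ with respect to $\mathbb Q$, and the conditional state is obtained by averaging $\psi\psi^*$ over the unobserved variables and normalizing. For a projective channel, outcome $o$ then has intensity $2\gamma_k\|\Pi_{k,o}\psi\|^2/\|\psi\|^2$, as required. Setting $z_k=0$ or $z_B=0$ removes the corresponding term and leaves its driving processes independent of the state. This gives (i).

The coefficients of~\eqref{eq:linear} are bounded in time and polynomial in $z$. The Picard iterates are therefore polynomials in $z$, and they converge in $L^2(\mathbb Q)$ uniformly on bounded sets of parameters. Their limit is entire. By It\^o's formula, the three kinds of terms contribute to $\frac d{dt}\mathbb E_{\mathbb Q}\|\psi\|^2$ the expectations of
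\begin{align*}
&\gamma_k\big(|z_k|^2-\operatorname{Re}z_k\big)\|\psi\|^2,\\
&\gamma_k\textstyle\sum_o\big(\|\psi+z_k(\sqrt2\,\Pi_{k,o}-\Id)\psi\|^2-\|\psi\|^2\big),\\
&2\operatorname{Im}z_B\,\langle\psi,H_B\psi\rangle+\big(|z_B|^2-\operatorname{Re}z_B\big)\textstyle\sum_l\|J_{B,l}\psi\|^2 .
\end{align*}
Each expression vanishes when its parameter is $0$ or $1$. Suppose that the parameter has modulus at least one. Since $\|\sqrt2\,\Pi_{k,o}-\Id\|\le1$, the expressions are bounded by $2\gamma_k|z_k|^2\|\psi\|^2$, $6\gamma_k|z_k|^2\|\psi\|^2$ and $2\varepsilon_B|z_B|^2\|\psi\|^2$, respectively. This proves (ii).

The same representation gives~\eqref{eq:characteristic}. For $z=1$, set $\varrho(t)=\mathbb E_{\mathbb Q}[\exp(\ii\sum_k\int_{t_0}^t\xi_k\,dY_k)\,\psi\psi^*]$. It\^o's formula yields $\dot\varrho=\mathcal P(t,\varrho)+\sum_k\mathcal A_k^{\xi_k}(\varrho)$, where
\[
\mathcal A_k^\xi(\varrho)=
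\begin{cases}
\gamma_k(G_k\varrho G_k-\varrho)+\ii\xi\sqrt{\theta_k}\,(G_k\varrho+\varrho G_k)-\xi^2\varrho/2&\text{(diffusive)},\\[2pt]
2\gamma_k\big[\sum_o(\cos\xi+\ii o\eta_k\sin\xi)\,\Pi_{k,o}\varrho\Pi_{k,o}-\varrho\big]&\text{(projective)}.
\end{cases}
\]
Both maps are self-dual for the pairing $\Tr(\varrho O)$. Duality gives~\eqref{eq:characteristic}, and evaluation on Pauli operators gives~\eqref{eq:tilt}.
\eop

\section{Proof of Proposition~\ref{prop:matching}}
\label{app:matching}

Let $\mathfrak d=\partial f$, and split $f=f_{\rm light}+f_{\rm heavy}$ according to the costs of the locations. The faults of $f_{\rm heavy}$ form a feasible edge set for the first step. Let $D_1$ be the set of locations selected in that step, and put
\[
U=\supp f_{\rm heavy}\cup D_1,\qquad f'=f_{\rm heavy}+\hat f_1 .
\]
Partition $U$ into \emph{classes}, namely its components for adjacency through slow detectors only.

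Let $U'$ be a class. The history $f'|_{U'}$ flips no slow detector, so $E(f'|_{U'})$ commutes with all hexagons by~\eqref{eq:telescope}. The product of the $S_c^{\rm hex}$ over the cells with even coordinate sum is the product of all $z$-bonds. Using~\eqref{eq:telescope} again, we conclude that $f'|_{U'}$ flips an even number of fast detectors.

Assign a fast detector $\pi(x)$ to each $x\in U'$. For a qubit location, take the detector of its cell and its fast window. For a slow readout $(s,i)$, take a fast detector in slow window $i$ whose cell meets the hexagon $s$. All detectors flipped by $f'|_{U'}$ belong to $\pi(U')$. If a slow detector touches both $x$ and $x'$, then the cells of $\pi(x)$ and $\pi(x')$ are joined by at most two weak bonds, and their slow windows are equal or consecutive. They are therefore connected in the second graph by at most two check faults, two shortcuts and one readout fault, of total length at most $4\nu+3\le7\nu$.

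Following a spanning tree of $U'$, we see that $\pi(U')$ lies in a connected subgraph of length at most $7\nu|U'|$. In a connected graph, every vertex set of even cardinality is the boundary of an edge set. Hence
\begin{equation}\label{eq:classbound}
\partial(f'|_{U'})\text{ is the boundary of an edge set of length at most }7\,w(U').
\end{equation}
Since $\mathfrak d+\partial\hat f_1=\partial f_{\rm light}+\partial f'$, the second step is feasible, and $\partial\hat f=\partial f$. Let $D_2$ be the set of locations selected in it.

Now let $C$ be a component of $\supp f\cup D$, and put $a=w(C\cap\supp f)$. The two locations of a shortcut are adjacent. Thus every selected edge, and every class, lies in a single component. Moreover, a detector touches at most one component. It follows that the first-step edges in $C$ have the same slow boundary as $f_{\rm heavy}|_C$. By minimality,
\[
w(C\cap D_1)\le w(C\cap\supp f_{\rm heavy}),\qquad w(C\cap U)\le2\,w(C\cap\supp f_{\rm heavy}).
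\]
Likewise, the second-step edges in $C$ have boundary $\partial((f_{\rm light}+f')|_C)$. By~\eqref{eq:classbound} and minimality, their total length is at most
\[
w(C\cap\supp f_{\rm light})+7\,w(C\cap U)\le14a .
\]
This length bounds $w(C\cap D_2)$. Therefore $w(C)\le a+a+14a=16a$.
\eop

\end{document}
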